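\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\J}{\mathcal{J}}
\newcommand{\gradH}{\nabla_{\mathbb{H}}}
\newcommand{\hessH}{D^2_{\mathbb{H}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[A short proof of Harnack's inequality in $\Hn$]{A short proof of Harnack's inequality for non-divergent equations in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof, with explicit constants, of the Harnack inequality of Abedin, Guti\'errez and Tralli for non-divergence operators in the Heisenberg group with continuous symplectic coefficients. One comparison with a potential bounds the level sets of a supersolution, and Harnack's inequality is obtained by adding two instances of this bound. No covering argument, double ball property or iteration is needed. With a different kernel, the same proof removes the symplectic hypothesis.
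\end{abstract}
\maketitle

\section{Introduction}

This note concerns nonnegative solutions of
$$\Lop_A u=\sum_{i,j=1}^{2n}a_{ij}(z)X_iX_ju=0,\qquad z\in\Omega\subset\R^{2n+1}.$$
Here the $X_i$ are the horizontal vector fields of the Heisenberg group $\Hn$, and the symmetric matrix $A=(a_{ij})$ has its eigenvalues in a fixed interval $[\lambda,\Lambda]\subset(0,\infty)$.

For uniformly elliptic equations, Krylov and Safonov \cite{KS} proved Harnack's inequality with no regularity assumption on the coefficients. As far as we know, the corresponding question for $\Lop_A$ remains open. The inequality is known if $\Lambda/\lambda$ is close to one \cite{GT,T,AT25}, and if $A$ is H\"older continuous \cite{BU}. Abedin, Guti\'errez and Tralli \cite[Theorem 5.1]{AGT} obtained it for $A$ uniformly continuous and symplectic. In their result the modulus of continuity limits the size of the balls, but does not enter the Harnack constant.

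Our aim is a short proof of this last result, stated below as Theorem \ref{harnack}. The proof in \cite{AGT} regularizes the potential of a set and estimates $\Lop_A$ of it \emph{inside} the set, by means of the divergence theorem and the coarea formula. This yields a critical density estimate. The double ball property of \cite{GT} and the theory of \cite{FGL} then give, through a covering argument, the power decay of level sets and finally Harnack's inequality.

Here a potential is differentiated only \emph{outside} its set, where this can be done under the integral sign. The maximum principle then gives, for nonnegative supersolutions $v$,
\begin{equation}\label{intro}
\ell\,|\{v\geq\ell\}\cap B|\leq C_0\,|B|\,\inf_Bv\qquad\text{for all }\ell>0.
\end{equation}
This already is the power decay, with exponent one, so the intermediate steps can be dropped. To conclude, we choose a small ball on which the solution $u$ has an upper bound $m$ very close to its value at the center, and add the inequalities \eqref{intro} for $u$ and for $m-u$.

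The ingredients have the following sources. Estimate \eqref{intro} is a form of the growth lemma of Landis \cite{Landis}, and the proof by potentials is his. The closest earlier work is that of Abedin and Tralli \cite[Section 3]{AT25}, who prove the growth lemma in $\Hn$ in this way, and deduce Harnack's inequality, when $\Lambda/\lambda<(2n+5)/(2n+3)$. In \cite{AT19} they carried out Landis' scheme for Kolmogorov operators, including those with continuous coefficients. The function $\phi$ of Lemma \ref{kernel} and the identities \eqref{identities} come from \cite{AGT}. Where Landis iterates the growth lemma, we maximize $u$ times a power of the distance to the boundary. This device goes back to \cite{KS}, and its combination with level set estimates for $u$ and $m-u$ appears in \cite{CS,IS}. What this note contributes is the observation that these pieces fit together with nothing in between, and that they use the coefficients only through the existence of one kernel. The latter point also allows us to dispense with the symplectic condition, an extension for which we know no earlier reference.

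The paper is organized as follows. Section \ref{sec:prelim} fixes the notation. The kernel is constructed in Section \ref{sec:lemma}, estimate \eqref{intro} is proved in Section \ref{sec:measure}, and Harnack's inequality in Section \ref{sec:harnack}. These sections rely on no result from the literature. Section \ref{sec:general} is a supplement on non-symplectic matrices, and uses the heat kernel of a constant coefficient operator.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{AGT}. Points of $\Hn=\R^{2n}\times\R$ are written $z=(x,t)$ and $\zeta=(\xi,\tau)$, and
$$z\circ\zeta=(x+\xi,\ t+\tau+2\la\J x,\xi\ra),\qquad \J=\begin{pmatrix}0&-\mathbb{I}_n\\ \mathbb{I}_n&0\end{pmatrix}.$$
Thus $z^{-1}=-z$. The dilations, the norm and the distance are
$$\delta_rz=(rx,r^2t),\qquad \rho(z)=(|x|^4+t^2)^{1/4},\qquad d(z,\zeta)=\rho(\zeta^{-1}\circ z).$$
The triangle inequality \cite{Cygan} follows from $\rho(z)^2=\big||x|^2+it\big|$ and $|\la x,\xi\ra+i\la\J x,\xi\ra|\leq|x||\xi|$. Translations and inversion preserve Lebesgue measure, so every open $d$-ball $B_r(z)$ has measure $|B_r|=r^Q|B_1|$, where $Q=2n+2$. Consequently,
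\begin{equation}\label{polar}
\int_{B_r(z)}d(z,\zeta)^{1-Q}\,d\zeta=\int_0^rs^{1-Q}\,Q|B_1|s^{Q-1}\,ds=Q\,r^{1-Q}|B_r|.
\end{equation}

The vector fields $X_i=\partial_{x_i}+2(\J x)_i\partial_t$, $1\leq i\leq 2n$, are left invariant. We set $\gradH u=(X_iu)_i$ and $\hessH u=\frac12(X_iX_ju+X_jX_iu)_{i,j}$. Throughout, $\Omega\subset\Hn$ is open and $A$ belongs to $M_n(\lambda,\Lambda)$, the class of symmetric matrix fields with $\lambda\mathbb{I}_{2n}\leq A(z)\leq\Lambda\mathbb{I}_{2n}$ on $\Omega$. Then $\Lop_Au=\tr(A\,\hessH u)$.

We need the weak maximum principle: \emph{if $D\subset\Omega$ is open and bounded, $w\in C^2(D)\cap C(\overline D)$, $\Lop_Aw\geq0$ in $D$ and $w\leq0$ on $\partial D$, then $w\leq0$ in $D$.} Indeed, $\la\hessH f(z)e,e\ra$ is the second derivative of $s\mapsto f(z\circ(se,0))$ at $s=0$, so $\Lop_Af\leq0$ at any interior maximum of $f$. For $\e>0$ the function $f=w+\e|x|^2$ has $\Lop_Af\geq2\e\tr A>0$, and hence attains its maximum on $\partial D$. Now let $\e\to0$.

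\section{Main Lemma}\label{sec:lemma}

The two hypotheses placed on the coefficients in \cite{AGT} are as follows, with $\|\cdot\|$ the operator norm.

\begin{Definition}
A symmetric positive definite matrix $M$ is symplectic if $M^{-1}=\J^tM\J$. The field $A$ is symplectic if $A(z)$ is symplectic for every $z\in\Omega$.
\end{Definition}

\begin{Definition}\label{modulus}
Given a non-decreasing $\omega:[0,1)\to[0,1)$ with $\omega(0^+)=\omega(0)=0$, we write $A\in C(\Omega,\omega)$ if $\|A(z)-A(z_0)\|\leq\omega(\e)$ whenever $z,z_0\in\Omega$ and $d(z,z_0)<\e<1$.
\end{Definition}

They will serve only to produce the following object.

\begin{Definition}
Let $\kappa\geq1$ and let $V\subset\Omega$ be open. A $\kappa$-kernel for $\Lop_A$ in $V$ is a function $\Phi\in C^2(\Hn\setminus\{0\})$ such that
\begin{gather}
(\kappa\rho)^{1-Q}\leq\Phi\leq\rho^{1-Q},\label{size}\\
\tr\big(A(z)\,\hessH\Phi(\zeta)\big)\geq0\qquad\text{for all }z\in V,\ \zeta\neq0.\label{sub}
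\end{gather}
\end{Definition}

\begin{Lemma}\label{kernel}
Let $M\in M_n(\lambda,\Lambda)$ be constant and symplectic, and suppose that $\|A(z)-M\|\leq\lambda/(2Q+5)$ for all $z\in V$. Then $\Lop_A$ has a $\kappa$-kernel in $V$, with $\kappa=\sqrt{\Lambda/\lambda}$.
\end{Lemma}

\begin{proof}
Put
$$q=\la M^{-1}x,x\ra=\la M\J x,\J x\ra,\qquad \phi=q^2+t^2,\qquad \alpha=\frac{Q-1}{4}.$$
We show that $\Phi=(\Lambda^2\phi)^{-\alpha}$ is a $\kappa$-kernel. Since $M$ is symplectic, $\det M=1$, and so $\lambda\leq1\leq\Lambda$. Hence $\rho^4\leq\Lambda^2\phi\leq\kappa^4\rho^4$, which is \eqref{size}.

Differentiation gives
\begin{align*}
\gradH\phi&=4qM^{-1}x+4t\J x,\\
\hessH\phi&=4qM^{-1}+8\,(M^{-1}x)\otimes(M^{-1}x)+8\,(\J x)\otimes(\J x).
\end{align*}
In particular $\hessH\phi\geq0$ and, because $\la x,\J x\ra=0$,
\begin{equation}\label{identities}
\la M\gradH\phi,\gradH\phi\ra=16q\phi,\qquad \tr(M\hessH\phi)=4(Q+2)q.
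\end{equation}
Let $N$ be any value taken by $A$ in $V$, and let $\sigma=1/(2Q+5)$. Then $(1-\sigma)M\leq N\leq(1+\sigma)M$. Therefore, away from the origin,
\begin{align*}
\tr\big(N\hessH(\phi^{-\alpha})\big)
&=\alpha\phi^{-\alpha-2}\big[(\alpha+1)\la N\gradH\phi,\gradH\phi\ra-\phi\tr(N\hessH\phi)\big]\\
&\geq4\alpha q\,\phi^{-\alpha-1}\big[(Q+3)(1-\sigma)-(Q+2)(1+\sigma)\big]=0.
\end{align*}
This is \eqref{sub}.
\end{proof}

\section{Measure of level sets}\label{sec:measure}

We now prove \eqref{intro} by Landis' comparison argument; see \cite{Landis} and \cite[Theorem 3.3]{AT25}.

\begin{Theorem}\label{level}
Suppose $\Lop_A$ has a $\kappa$-kernel $\Phi$ in $V$, and $\overline{B_{4\kappa r}(z_0)}\subset V$. Let $v\in C^2(V)$ satisfy $v\geq0$ and $\Lop_Av\leq0$ in $B_{4\kappa r}(z_0)$. Then, for every $\ell>0$,
$$\ell\,\big|\{z\in B_r(z_0):v(z)\geq\ell\}\big|\leq C_0\,|B_r|\inf_{B_r(z_0)}v,\qquad C_0:=(Q+1)(2\kappa)^Q.$$
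\end{Theorem}

\begin{proof}
Dividing $v$ by $\ell$, we may take $\ell=1$. Set
$$E=\{z\in B_r(z_0):v(z)\geq1\},\qquad U(z)=\int_E\Phi(\zeta^{-1}\circ z)\,d\zeta.$$
The function $U$ is continuous on $\Hn$: since $\Phi$ is locally integrable, $U$ is the uniform limit, as $k\to\infty$, of the same integrals with the continuous kernels $\min\{\Phi,k\}$. Outside $\overline E$ we may differentiate twice under the integral sign, so left invariance and \eqref{sub} give $\Lop_AU\geq0$ in $V\setminus\overline E$. By \eqref{size},
\begin{align}
U&\leq(Q+1)\,r^{1-Q}|B_r|&&\text{in }\Hn,\label{U1}\\
U&\leq(3\kappa r)^{1-Q}|E|&&\text{on }\partial B_{4\kappa r}(z_0),\label{U2}\\
U&\geq(2\kappa r)^{1-Q}|E|&&\text{in }B_r(z_0).\label{U3}
\end{align}
For \eqref{U1}, use \eqref{polar} on $E\cap B_r(z)$, and bound the integrand by $r^{1-Q}$ on the rest of $E$. For \eqref{U2} and \eqref{U3}, note that every $\zeta\in E$ has $d(z,\zeta)\geq3\kappa r$ and $d(z,\zeta)\leq2r$, respectively.

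Consider the barrier
$$w=\frac{U-(3\kappa r)^{1-Q}|E|}{(Q+1)\,r^{1-Q}|B_r|}.$$
We have $w\leq1\leq v$ on $\overline E$ by \eqref{U1}, and $w\leq0\leq v$ on $\partial B_{4\kappa r}(z_0)$ by \eqref{U2}. The maximum principle for $w-v$ in $B_{4\kappa r}(z_0)\setminus\overline E$ shows that $w\leq v$ in all of $B_{4\kappa r}(z_0)$. By \eqref{U3}, and since $Q\geq4$, in $B_r(z_0)$ we obtain
\[
v\geq\frac{(2\kappa)^{1-Q}-(3\kappa)^{1-Q}}{Q+1}\,\frac{|E|}{|B_r|}\geq\frac{|E|}{C_0|B_r|}.\qedhere
\]
\end{proof}

\section{Harnack's inequality}\label{sec:harnack}

\begin{Lemma}\label{add}
Suppose $\Lop_A$ has a $\kappa$-kernel in $V=B_{9\kappa r}(z_0)\subset\Omega$. If $u\in C^2(V)$ satisfies $u\geq0$ and $\Lop_Au=0$ in $V$, then
$$\sup_{B_r(z_0)}u\leq C\inf_{B_r(z_0)}u,\qquad C:=4C_0(32\kappa QC_0)^Q.$$
\end{Lemma}

\begin{proof}
Let $\bar z$ be a maximum point of $(2r-d(z,z_0))^Qu(z)$ on $\overline{B_{2r}(z_0)}$, and put $R=2r-d(\bar z,z_0)$. Then
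\begin{equation}\label{max}
r^Q\sup_{B_r(z_0)}u\leq R^Qu(\bar z),
\end{equation}
so we may assume that $R$ and $u(\bar z)$ are positive. Define
$$\theta=\frac{1}{4QC_0},\qquad s=\frac{\theta R}{4\kappa},\qquad m=\frac{u(\bar z)}{(1-\theta)^Q}.$$
In the ball $B_{4\kappa s}(\bar z)=B_{\theta R}(\bar z)$ we have $2r-d(z,z_0)\geq(1-\theta)R$. This ball therefore lies in $B_{2r}(z_0)$, and $u\leq m$ in it by the choice of $\bar z$. At its center,
$$m-u(\bar z)=\big(1-(1-\theta)^Q\big)m\leq Q\theta m=\frac{m}{4C_0}.$$

At each point of $B_s(\bar z)$, either $u\geq m/2$ or $m-u\geq m/2$. Apply Theorem \ref{level} with $\ell=m/2$ to $u$ on $B_{2r}(z_0)$ and to $m-u$ on $B_s(\bar z)$, and add:
\begin{align*}
\frac m2\,|B_s|&\leq C_0|B_{2r}|\inf_{B_{2r}(z_0)}u+C_0|B_s|\big(m-u(\bar z)\big)\\
&\leq C_0|B_{2r}|\inf_{B_r(z_0)}u+\frac m4\,|B_s|.
\end{align*}
Thus $s^Qm\leq4C_0(2r)^Q\inf_{B_r(z_0)}u$. Since $u(\bar z)\leq m$ and $R=16\kappa QC_0s$, the assertion follows from \eqref{max}.
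\end{proof}

We arrive at \cite[Theorem 5.1]{AGT}. As in that paper, let $\eta=2\sqrt{\Lambda/\lambda}+1$.

\begin{Theorem}\label{harnack}
Fix $0<\lambda\leq\Lambda$ and a modulus $\omega$ as in Definition \ref{modulus}. There are $C\geq1$ and $K\geq\eta$, determined by $\lambda,\Lambda,Q$, and $\e_0>0$, determined by $\lambda,\Lambda,Q,\omega$, with the following property. If $A\in M_n(\lambda,\Lambda)\cap C(\Omega,\omega)$ is symplectic, $0<r\leq\frac{\eta}{K}\e_0$, and $u\in C^2(\Omega)$ satisfies
$$u\geq0\quad\text{and}\quad\Lop_Au=0\qquad\text{in }B_{Kr}(z_0)\subset\Omega,$$
then
\begin{equation}\label{H}
\sup_{B_r(z_0)}u\leq C\inf_{B_r(z_0)}u.
\end{equation}
\end{Theorem}

\begin{proof}
Take $\kappa=\sqrt{\Lambda/\lambda}$, $K=9\kappa\geq\eta$, and $C$ as in Lemma \ref{add}. Choose $\e_0\in(0,1/\eta)$ with $\omega(\eta\e_0)\leq\lambda/(2Q+5)$. As $Kr\leq\eta\e_0$, Lemma \ref{kernel} with $M=A(z_0)$ provides a $\kappa$-kernel in $B_{Kr}(z_0)$, and Lemma \ref{add} gives \eqref{H}.
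\end{proof}

The version for arbitrary radii, \cite[Theorem 5.2]{AGT}, is a consequence by the usual chain of balls.

\begin{Theorem}\label{large}
If $|\Omega|<\infty$, Theorem \ref{harnack} holds without the upper bound on $r$, with $K+1$ in place of $K$ and with a constant in \eqref{H} depending on $\lambda,\Lambda,Q,\omega,|\Omega|$.
\end{Theorem}

\begin{proof}
Let $s=\min\{r,\eta\e_0/K\}$. Since $|B_r|\leq|\Omega|$, the ratio $r/s$ is bounded in terms of the listed quantities. Theorem \ref{harnack} applies to $B_s(z)$ for every $z\in B_r(z_0)$. By comparison of volumes, a maximal $s$-separated subset of $B_r(z_0)$ has $k\leq(3r/s)^Q$ points. The balls of radius $s$ about these points cover the connected set $B_r(z_0)$. Any two points of that set are thus joined by a chain of at most $k$ overlapping balls, and \eqref{H} holds with constant $C^k$.
\end{proof}

\section{Non-symplectic matrices}\label{sec:general}

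For general coefficients only Lemma \ref{kernel} has to be replaced. If $M$ is constant, symmetric and positive definite, then $\Lop_M=\sum_jY_j^2$, with $Y_j=\sum_i(M^{1/2})_{ij}X_i$, is a sub-Laplacian on $\Hn$. We use the following classical result; see \cite[Section 3]{Folland} and, for strict positivity, \cite{BLU}. \emph{There is a function $p_M$, smooth on $(\Hn\times\R)\setminus\{(0,0)\}$, such that $p_M(z,s)=0$ for $s\leq0$, $p_M(z,s)>0$ for $s>0$, and}
\begin{equation}\label{heat}
\partial_sp_M=\Lop_Mp_M,\qquad p_M(\delta_rz,r^2s)=r^{-Q}p_M(z,s)\quad(r>0).
\end{equation}

\begin{Theorem}
Theorems \ref{harnack} and \ref{large} remain true without the assumption that $A$ is symplectic.
\end{Theorem}

\begin{proof}
For constant $M\in M_n(\lambda,\Lambda)$, consider the Riesz kernel of order one \cite{Folland},
$$\Phi_M(z)=\int_0^\infty s^{-1/2}p_M(z,s)\,ds,\qquad z\neq0.$$
Locally uniformly in $z\neq0$, the function $p_M$ and its $z$-derivatives vanish to infinite order as $s\to0$, and by \eqref{heat} they are $O(s^{-Q/2})$ as $s\to\infty$. Hence $\Phi_M$ is smooth and positive, and by \eqref{heat} it is $\delta_r$-homogeneous of degree $1-Q$. A positive multiple of it therefore satisfies \eqref{size} for some $\kappa_M\geq1$. Integration by parts gives
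$$\Lop_M\Phi_M=\int_0^\infty s^{-1/2}\partial_sp_M\,ds=\frac12\int_0^\infty s^{-3/2}p_M\,ds>0.$$
So there is $\sigma_M>0$ such that $\tr(N\hessH\Phi_M)\geq0$ on the compact set $\{\rho=1\}$ for all symmetric $N$ with $\|N-M\|\leq2\sigma_M$. By homogeneity the same inequality holds on $\Hn\setminus\{0\}$.

The constant matrices in $M_n(\lambda,\Lambda)$ form a compact set. Cover it by finitely many balls $\{\|M-M_j\|<\sigma_{M_j}\}$, and put
$$\sigma=\min_j\sigma_{M_j},\qquad \kappa=\max\Big\{\sqrt{\Lambda/\lambda},\ \max_j\kappa_{M_j}\Big\}.$$
These numbers depend only on $\lambda,\Lambda,Q$. If $\|A-A(z_0)\|\leq\sigma$ in $V$, then $\|A-M_j\|\leq2\sigma_{M_j}$ in $V$ for some $j$, and a multiple of $\Phi_{M_j}$ is a $\kappa$-kernel for $\Lop_A$ in $V$. Take $K=9\kappa$ and $\e_0\in(0,1/\eta)$ with $\omega(\eta\e_0)\leq\sigma$. Lemma \ref{add} now gives \eqref{H}, and the proof of Theorem \ref{large} is unchanged.
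\end{proof}

\end{document}
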